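# Splitting of quasi elementary contractions of Fano manifolds onto 3-folds and 4-folds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f\colon X\to Y$ be a quasi elementary contraction of fiber type of a smooth complex Fano variety of any dimension. We prove that if $\dim Y=3$ and $\rho_Y\geq4$, or if $\dim Y=4$ and $\rho_Y\geq6$, then $Y$ is smooth and Fano and $X$ is a product. Unless $Y$ is itself a product, $f$ is a projection. Both thresholds for splitting are optimal. When $\dim Y=4$ we deduce the sharp bound $\rho_Y\leq18$.

## 1. Introduction

Let $X$ be a smooth complex Fano variety with Picard number $\rho_X$. In low dimensions a large Picard number forces $X$ to be a product. For 3-folds this happens when $\rho_X\geq6$, by Mori and Mukai [MM81]. For 4-folds Casagrande proved it when $\rho_X\geq13$ [Cas24], and then when $\rho_X\geq10$ [Cas25].

The problem has a relative version, in which $\dim X$ is arbitrary. A contraction of fiber type $f\colon X\to Y$ with general fiber $F$ is *quasi elementary* if the classes of curves in $F$ span $\ker f_*\subseteq\mathcal N_1(X)$. Elementary contractions of fiber type are examples, and one always has $\rho_X\leq\rho_Y+\rho_F$. The target need not be smooth or Fano, so the results above do not apply to it directly.

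Casagrande introduced this notion in [Cas08]. She proved that $X\cong Y\times F$ when $\dim Y=2$ and $\rho_Y\geq3$. For $\dim Y=3$ she proved that $Y$ is smooth and Fano when $\rho_Y\geq4$, and that $X$ is a product when $\rho_Y\geq6$. She gave non-product examples with $\rho_Y=3$ and left the cases $\rho_Y=4,5$ open [Cas08, §7]. Later work on the Lefschetz defect [Cas12, CRS22, Cas26] describes Fano manifolds containing a divisor whose curves span a small subspace of $\mathcal N_1(X)$. It also bounds $\rho_Y$ for arbitrary morphisms onto surfaces and 3-folds.

We settle the two open cases and find the exact threshold for 4-dimensional targets.

**Theorem 1.1.** *Let $X$ be a smooth complex Fano variety and $f\colon X\to Y$ a quasi elementary contraction of fiber type. Suppose that*

*(i) $\dim Y=3$ and $\rho_Y\geq4$, or*

*(ii) $\dim Y=4$ and $\rho_Y\geq6$.*

*Then $Y$ is smooth and Fano, and there are decompositions*
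$$X\cong T\times X',\qquad Y\cong T\times Y',\qquad f=\mathrm{id}_T\times f'.$$
*In case (i), $Y'$ is a point or $\mathbb P^1$. In case (ii), $Y'$ is a point, $\mathbb P^1$, $\mathbb P^2$, $\mathbb P^1\times\mathbb P^1$, or $\mathbb F_1$. In particular, if $Y$ is not a product then $X\cong Y\times F$.*

Neither threshold for splitting can be lowered, in any relative dimension (Example 7.1). The main step is the following criterion.

**Theorem 1.2.** *Let $X$ be a smooth complex Fano variety and $f\colon X\to Y$ a quasi elementary contraction of fiber type with $\dim Y\in\{3,4\}$. Suppose that*

*(H1) $Y$ has no elementary contraction of fiber type;*

*(H2) $\dim\mathcal N_1(S,Y)\geq\dim Y-1$ for every prime divisor $S\subset Y$.*

*Then $X\cong Y\times F$ and $f$ is the first projection.*

Once $Y$ is known to be smooth and Fano, the theory of Fano 4-folds applies to it.

**Corollary 1.3.** *If a smooth Fano variety $X$ has a quasi elementary contraction onto a 4-fold $Y$, then $\rho_Y\leq18$ and $\rho_X\leq18+\rho_F$. If $\rho_Y\geq10$, then $Y$ is a product of two Del Pezzo surfaces. If $\rho_Y\geq12$, then also $X\cong Y\times F$.*

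**Corollary 1.4.** *Let $X$ be a smooth Fano variety with an elementary contraction of fiber type. If $\dim X=4$ and $\rho_X\geq5$, or if $\dim X=5$ and $\rho_X\geq7$, then $X$ is a product. Both bounds are sharp.*

We obtain no splitting theorem for $\dim Y\geq5$, and we do not claim that our thresholds are optimal for the smoothness of $Y$ alone.

The strategy is to prove that $-K_X+f^*K_Y$ is nef. That such nefness forces a product structure is a familiar principle, see for instance [CH19]; we prove the elementary case we need. Over a 4-fold the difficulty is that $X$ may have small contractions lying over surfaces along which $f$ degenerates. We handle them by showing that no rational curve in $Y$ can leave the locus over which $f$ is smooth. The methods are those of the theory of chains of rational curves [Kol96, ACO04], and our use of [BCD07] follows [Cas08]. The proof of Theorem 1.1 uses no classification of Fano 3-folds or 4-folds.

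Section 2 collects known results. Section 3 studies $f$ over a rational curve, for $Y$ of any dimension. Section 4 describes unsplit families and proves Theorem 1.2 for 3-folds. Sections 5 and 6 prove it for 4-folds. Section 7 deduces Theorem 1.1 and the corollaries, and gives examples.

## 2. Preliminaries

The ground field is $\mathbb C$. Curves are irreducible and reduced. For a closed subset $T$ of a projective variety $Z$, we write $\mathcal N_1(T,Z)$ for the subspace of $\mathcal N_1(Z)$ spanned by the curves in $T$. Two 1-cycles are *proportional* if their numerical classes are.

Throughout, $X$ is a smooth Fano variety and $f\colon X\to Y$ is a quasi elementary contraction of fiber type with general fiber $F$. We set
$$n=\dim X,\qquad m=\dim Y,\qquad r=n-m,\qquad K_{X/Y}=K_X-f^*K_Y.$$
Let $Y^0\subseteq Y_{reg}$ be the largest open subset over which $f$ is smooth. Let $\Gamma\subset Y$ be the closed set of points whose fiber has dimension greater than $r$.

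**Theorem 2.1** ([Cas08], Lemmas 3.9 and 3.10, Example 3.2, Proposition 3.16, Theorem 1.1).

*(i) $Y$ is factorial with canonical singularities, and $\operatorname{codim}\Gamma\geq3$. Prime divisors of $Y$ pull back to prime divisors. Subsets of codimension at least 2 have preimages of codimension at least 2.*

*(ii) If $g\colon Y\to Z$ is an elementary contraction of fiber type, then $g\circ f$ is quasi elementary.*

*(iii) If $m\geq3$ and $\dim\mathcal N_1(S,Y)=1$ for some prime divisor $S$, then $\rho_Y\leq3$.*

*(iv) If $m=2$, then $Y$ is a smooth Del Pezzo surface. If moreover $\rho_Y\geq3$, then $f$ is a projection $Y\times F\to Y$.*

**Theorem 2.2** ([Cas12], Theorem 1.1). *If $\operatorname{codim}\mathcal N_1(E,X)\geq4$ for some prime divisor $E\subset X$, then $X\cong S\times X'$, where $S$ is a Del Pezzo surface with $\rho_S\geq5$.*

**Theorem 2.3** ([BCD07], Theorem 2). *Let $Z$ be a $\mathbb Q$-factorial projective variety of dimension at most 4 with canonical singularities. Suppose that $Z$ is covered by a complete irreducible family of rational curves, in which all components of all members are proportional. Then $Z$ has an elementary contraction of fiber type.*

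**Families of curves.** A *family* on a projective variety $Z$ is a closed subset $\mathcal V\subset\operatorname{Chow}(Z)$ whose members are numerically equivalent connected 1-cycles with rational components. We write $\operatorname{Locus}\mathcal V$ for the union of its members, and $\mathcal V_T$ for the set of members meeting a closed subset $T$. The family is *unsplit* if all its members are integral. It is *maximal* if it is the closure of an irreducible component of the set of integral rational curves.

The *degree* of a curve in $X$ is its anticanonical degree. Rational curves of degrees 1 and 2 are *lines* and *conics*. A curve is *vertical* if $f$ contracts it, and *horizontal* otherwise. A family $\mathcal W$ of horizontal curves gives a family $f_*\mathcal W$ on $Y$.

We use the following standard facts.

**(2.4)** The space $\mathcal N_1(\operatorname{Locus}\mathcal V_T,Z)$ lies in the span of $\mathcal N_1(T,Z)$ and the components of the members of $\mathcal V_T$. See [Kol96, IV.3.13] and [ACO04].

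**(2.5)** Let $\mathcal W$ be unsplit, and let $g$ be a morphism to a projective variety contracting no member. Then only finitely many of the curves $g(\sigma)$, $\sigma\in\mathcal W$, pass through two given distinct points. Otherwise a $\mathbb P^1$-bundle over a curve would contain two disjoint curves of negative self-intersection.

**(2.6)** A maximal family of degree $d$ on $X$ has dimension at least $d+n-3$. The same bound holds for each component of the space of genus 0 stable maps. In such a component, the locus of maps with reducible domain has codimension at most 1 at each of its points. If a maximal family covers $X$, its general member misses any given subset of codimension 2. See [Kol96, II.1.7, II.3.7, II.3.11].

Over $Y\smallsetminus\Gamma$ the map $f$ is equidimensional with normal target, so it is open in the classical topology. For an irreducible closed subset $T\not\subset\Gamma$, let $X_T$ be the closure of $f^{-1}(T\smallsetminus\Gamma)$. Every component of $X_T$ dominates $T$ and has dimension $r+\dim T$. If $T$ meets $Y^0$, then $X_T$ is irreducible. Openness also gives the following.

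**(2.7)** Let $C_j\to C$ be a convergent sequence of 1-cycles in $Y$. If each $f^{-1}(C_j\smallsetminus\Gamma)$ is covered by members of a family $\mathcal W$, then $f^{-1}(C\smallsetminus\Gamma)$ is covered by limits of those members.

## 3. Rational curves in the target

In this section $m$ is arbitrary. Consider the $\mathbb Q$-divisor class
$$A:=-K_X-\frac{1}{(r+1)(-K_F)^r}\,f^*f_*\big((-K_X)^{r+1}\big).$$
It is $f$-ample, and the projection formula gives $f_*(A^{r+1})=0$. For $X=\mathbb P(\mathcal E)$ it is a multiple of the usual normalized tautological class.

Let $Y^c$ be the normalization of the closure of $\{(y,[f^{-1}(y)]):y\in Y^0\}$ in $Y\times\operatorname{Chow}(X)$. Let $X^c\subset Y^c\times X$ be the support of the universal cycle. It is irreducible, equidimensional over $Y^c$, and birational to $X$. The birational morphism $Y^c\to Y$ has positive dimensional fibers exactly over $\Gamma$.

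**Lemma 3.1.** *Let $\mathcal W$ be a non-empty unsplit family whose members all map onto one curve $C\subset Y$.*

*(i) Only finitely many members pass through any given point. If $C\not\subset\Gamma$, then $\dim\mathcal W=\dim\operatorname{Locus}\mathcal W-1\leq r$.*

*(ii) If $C\not\subset\Gamma$ and $\operatorname{Locus}\mathcal W=X_C$, then $A\cdot\mathcal W\leq0$, with equality if and only if $C\cap\Gamma=\emptyset$.*

*Proof.* By (2.4), $\operatorname{Locus}\mathcal W_x$ contains no vertical curve. Hence it is finite over $C$, which gives (i).

For (ii), let $H$ be ample on $Y$ and set $a=(A\cdot\mathcal W)/(f^*H\cdot\mathcal W)$. Each component $N$ of $X_C$ is a generically finite image of a $\mathbb P^1$-bundle whose fibers are members of $\mathcal W$. On this bundle $A-af^*H$ is numerically a pull-back from the $r$-dimensional base. Thus $(A-af^*H)^{r+1}\cdot N=0$, that is,
$$A^{r+1}\cdot N=(r+1)\,a\,(A^r\cdot f^*H\cdot N).$$
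So $A^{r+1}\cdot N$ has the sign of $a$, for every $N$.

Take a resolution $\widetilde Y\to Y^c$, let $\widetilde X\subset\widetilde Y\times X$ be the induced family, and let $\lambda$ be the push-forward of $A^{r+1}\cdot\widetilde X$ to $\widetilde Y$. For a curve $\epsilon\subset\widetilde Y$, the number $\lambda\cdot\epsilon$ is a positive combination of the values of $A^{r+1}$ on the components of $\widetilde X$ over $\epsilon$. If $\epsilon$ is contracted in $Y$, this number is non-negative, and it vanishes exactly when $\epsilon$ is contracted in $Y^c$.

Since $f_*(A^{r+1})=0$, we have $\lambda\sim_{\mathbb Q}-D$ with $D$ exceptional over $Y$. By the negativity lemma [KM98, Lemma 3.39], $D$ is effective and its support is the preimage of $\Gamma$. For a curve $\epsilon$ dominating $C$ we get $\lambda\cdot\epsilon\leq0$, with equality exactly when $C\cap\Gamma=\emptyset$. ∎

**Remark 3.2.** Let $\mathcal W$ be an unsplit family with $A\cdot\mathcal W=0$, whose members all meet one fiber of $f$. Then $A$ is nef on $\operatorname{Locus}\mathcal W$.

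Indeed, on the ruled surface given by a curve in $\mathcal W$, the class $A$ is a multiple of the ruling. The multiple is non-negative, because some multisection maps into a fiber of $f$.

Let $C\subset Y$ be a rational curve meeting $Y^0$. A *section* over $C$ is a curve of $X$ mapping birationally onto $C$. Sections exist by [GHS03]. Let $d(C)$ be their least degree, and call the sections of this degree *minimal*. A limit of sections is a section plus vertical curves, so the minimal sections form a finite union of unsplit families.

**Definition 3.3.** The curve $C$ is *trivial* if $C\subset Y^0$ and the pull-back of $f$ to the normalization of $C$ is a product.

In this case the minimal sections are the constant ones. They cover $f^{-1}(C)$ and have degree $-K_Y\cdot C$. They have intersection zero with $A$, by Lemma 3.1.

**Lemma 3.4.** *Let $C$ be a rational curve meeting $Y^0$. If the minimal sections cover $X_C$ and $-K_Y\cdot C\leq d(C)$, then $C$ is trivial.*

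*Proof.* Write $d=d(C)$. Let $\nu\colon\mathbb P^1\to C$ and $\varphi\colon N\to X_C$ be the normalizations, and $p\colon N\to\mathbb P^1$ the induced map.

*Step 1: $N$ is a product.* A covering family of minimal sections gives a finite surjective map $\mathbb P^1\times B\to N$ over $\mathbb P^1$, with $B$ normal and projective. The class $\varphi^*(-K_X)-p^*\mathcal O(d)$ pulls back to the pull-back of an ample class on $B$. Since $N$ is normal, this class is semiample. It defines a contraction $N\to F'$ whose fibers are finite unions of sections. The general fiber is irreducible, so $N\to\mathbb P^1\times F'$ is finite and birational. Thus $N=\mathbb P^1\times F'$, and $F'$ is isomorphic to a smooth fiber of $f$.

Each $\varphi_t\colon F'\to X$ is finite. It is an embedding when $\nu(t)\in Y^0$.

*Step 2: comparison of canonical bundles.* The pull-back of forms $f^*\omega_Y\to\Omega_X^m$ is defined outside a subset of codimension 2, hence everywhere. Wedge product gives $\theta\colon\Omega^r_X\to\omega_{X/Y}$. Let $\eta\colon\varphi^*\Omega^r_X\to\omega_{N/\mathbb P^1}$ be the natural map. Over $\nu^{-1}(Y^0)$ there is an isomorphism
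$$s\colon\omega_{N/\mathbb P^1}\to\varphi^*\omega_{X/Y}\qquad\text{with}\qquad s\circ\eta=\varphi^*\theta.$$
Every $\varphi_t$ is generically an immersion, so $\eta$ is surjective at the general point of every fiber of $p$. Hence $s$ has no poles. Its divisor of zeros is a sum of fibers of $p$, of total multiplicity $-K_Y\cdot C-d\leq0$. So $s$ is an isomorphism everywhere.

Fix $t\in\mathbb P^1$. Set $y=\nu(t)$ and $G=\varphi_t(F')$, and let $k$ be the degree of $F'\to G$. Let $\alpha$ be the pull-back to $X$ of a local generator of $\omega_Y$ at $y$. We have shown that $\alpha\neq0$ at the general point of $G$. We must prove that $y\in Y^0$.

*Step 3: $y\notin\Gamma$.* Where $\alpha\neq0$, its kernel is a regular foliation of rank $r$ whose leaves lie in fibers of $f$, because this holds on a dense open subset. By continuity $G$ is tangent to it. Choose a smooth dense Zariski open subset $G^\circ\subset G$ on which $\alpha\neq0$ and over which $\varphi_t$ is étale. Take $x\in G^\circ$, with preimages $x_1,\dots,x_k\in F'$, and a small transversal $\Theta$ to the foliation at $x$.

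Paths from $x_1$ to $x_i$ in $\varphi_t^{-1}(G^\circ)$ give loops in $G^\circ$. Their holonomies $h_i$ are germs of automorphisms of $(\Theta,x)$ with $f\circ h_i=f$. For $t'\neq t$ close to $t$, there are points $x_i'$ close to $x_i$ with $\varphi_{t'}(x_i')\in\Theta$, and $h_i$ sends $\varphi_{t'}(x_1')$ to $\varphi_{t'}(x_i')$. As $\varphi_{t'}$ is injective, the $h_i$ are distinct.

Therefore a general fiber passing close to $x$ meets $\Theta$ in at least $k$ points close to $x$. It follows that every cycle parametrized by $Y^c$ and passing through $x$ contains $G$ with multiplicity at least $k$. Comparing degrees, that cycle equals $kG$.

So $X^c\to X$ has finite fiber over $x$. By Zariski's main theorem it is an isomorphism near the unique point $(c,x)$ over $x$. Suppose that $y\in\Gamma$. Since $Y$ is factorial, $c$ lies on an exceptional divisor of $Y^c\to Y$. The preimage of that divisor in $X^c$ gives a divisor of $X$ through $x$ whose image in $Y$ has codimension at least 2. This contradicts Theorem 2.1(i). Hence $y\notin\Gamma$ and $f^{-1}(y)=G$.

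*Step 4: smoothness.* The map $(\Theta,x)\to(Y,y)$ is now finite. It is étale over $Y_{reg}$, because $\alpha|_\Theta$ does not vanish.

Let $U$ be a small contractible neighborhood of $y$. By [Tak03, Theorem 1.2], a proper map with connected fibers from a manifold with relatively ample anticanonical bundle onto a normal space induces an isomorphism of fundamental groups. So $f^{-1}(U)$ is simply connected. The same holds for $f^{-1}(U_{reg})$, whose complement has codimension at least 2, and hence for $U_{reg}$. Thus $(\Theta,x)\to(Y,y)$ has degree one and is an isomorphism.

So $Y$ is smooth at $y$, and $f$ is flat along $G$ and smooth at $x$. Near the fiber over $t$, the scheme $X\times_Y\mathbb P^1$ is Cohen–Macaulay and regular in codimension one. It therefore coincides with $N$ there. The scheme-theoretic fiber over $y$ is then $F'$, and $y\in Y^0$. ∎

**Lemma 3.5.** *Suppose that $A\cdot R=0$ and $K_{X/Y}\cdot R\leq0$ for every extremal ray $R$ of $\operatorname{NE}(X)$ not contracted by $f$. Then $f$ is a projection $Y\times F\to Y$.*

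*Proof.* The class $A$ is nef, so it defines a contraction $h\colon X\to W$, and $(f,h)$ is finite. Let $\gamma\subset Y$ be a general complete intersection curve through two general points. Since $A^{r+1}\cdot f^{-1}(\gamma)=0$, the fibers over these two points have the same image under $h$. Hence $\dim W=r$.

A general fiber $G$ of $h$ is smooth and finite over $Y$. Its ramification divisor has class $K_{X/Y}|_G$. This class is non-positive on all curves, so the divisor is zero and $G\to Y$ is étale over $Y_{reg}$. But $X$ is simply connected, hence so are $f^{-1}(Y_{reg})$ and $Y_{reg}$. Thus $G\cong Y$, and $(f,h)\colon X\to Y\times W$ is finite and birational. ∎

## 4. Unsplit families, and contractions onto a 3-fold

In Sections 4, 5 and 6 we assume the hypotheses of Theorem 1.2. By (H2), *a closed subset $T\subseteq Y$ with $\dim\mathcal N_1(T,Y)\leq m-2$ has codimension at least 2.*

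**Lemma 4.1.** *Let $\mathcal W$ be a maximal unsplit family of horizontal curves. Set $\mathcal V=f_*\mathcal W$ and $M=\operatorname{Locus}\mathcal V$. Then $\mathcal W$ consists of lines, $\dim\mathcal W=n-2$, and $\dim\mathcal V=m-2$. Moreover one of the following holds.*

*(a) $M$ is a divisor, $\operatorname{Locus}\mathcal W=f^{-1}(M)$, and $A\cdot\mathcal W=0$. Exactly one member of $\mathcal V$ passes through a general point of $M$. The general member misses any given closed subset $T$ with $\dim\mathcal N_1(T,Y)\leq m-3$. Every member is contained in $\Gamma$ or disjoint from it.*

*(b) $m=4$, $M$ is a surface with $\dim\mathcal N_1(M,Y)=1$, and $\dim\operatorname{Locus}\mathcal W=n-2$. For every $x\in\operatorname{Locus}\mathcal W$ we have $\dim\mathcal W_x=1$ and $f(\operatorname{Locus}\mathcal W_x)=M$.*

*Proof.* By (H1) and Theorem 2.3, $M\neq Y$. Set $\Sigma_x=\operatorname{Locus}\mathcal W_x$. By (2.4) all curves in $\Sigma_x$ are proportional, so $f$ is finite on $\Sigma_x$ and $\dim\Sigma_x\leq m-2$. By (2.5), $\dim\Sigma_x=\dim\mathcal W_x+1$. If $d$ is the degree of $\mathcal W$, then for general $x$ in the locus
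$$\dim\operatorname{Locus}\mathcal W+\dim\Sigma_x=\dim\mathcal W+2\geq n+d-1.$$
If $\operatorname{codim}M\geq2$, then $\dim\operatorname{Locus}\mathcal W\leq n-2$. All the inequalities are then equalities and we are in case (b). Here $\dim\mathcal V=2$ by (2.5).

Suppose that $M$ is a divisor. If two members passed through its general point, then $\dim\operatorname{Locus}\mathcal V_C\geq2$ for general $C\in\mathcal V$. For $m=3$ this gives $\dim\mathcal N_1(M,Y)=1$. For $m=4$, each such locus meets a fixed complete intersection curve $\gamma\subset M$. So every point of $M$ is joined to $\gamma$ by two members, and $\dim\mathcal N_1(M,Y)\leq2$ by (2.4). Both conclusions contradict (H2).

Hence there is one member through the general point, and $\dim\mathcal V=m-2$. It follows that $\dim\Sigma_x=1$, $d=1$, $\dim\mathcal W=n-2$, and $\operatorname{Locus}\mathcal W$ is the prime divisor $f^{-1}(M)$. The assertion about $T$ follows from (2.4) and (H2). Applied to the components of $\Gamma$, it shows that the general member $C$ misses $\Gamma$.

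The members of $\mathcal W$ over such a $C$ cover $X_C$, so $A\cdot\mathcal W=0$ by Lemma 3.1. By (2.7), the members over any $C\not\subset\Gamma$ cover $X_C$. Lemma 3.1 then gives $C\cap\Gamma=\emptyset$. ∎

*Proof of Theorem 1.2 for $\dim Y=3$.* Let $R$ be an extremal ray not contracted by $f$. A rational curve of minimal degree in $R$ lies in a maximal unsplit family $\mathcal W$, necessarily of type (a). Let $S$ be its divisor in $Y$, let $\sigma\in\mathcal W$ be general, and set $C=f(\sigma)$.

The contraction of $R$ is not of fiber type, by (H1) and Theorem 2.3. Its fibers have dimension at most 1, by (H2). By [Wiś91, Theorem 1.2] it is the blow-up of a smooth subvariety of codimension 2 in a smooth variety. Its exceptional divisor is $f^*S$, so $f^*S\cdot\sigma=-1$. Hence $f_*\sigma=C$ and $S\cdot C=-1$.

The surface $S$ is Gorenstein. Let $\widetilde S$ be the minimal resolution of its normalization. Then $K_{\widetilde S}$ is the pull-back of $K_S$ minus an effective divisor. By Lemma 4.1(a), the transforms of the curves $C$ are the fibers of a morphism from $\widetilde S$ to a curve. Therefore $-K_S\cdot C\leq2$, and
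$$-K_Y\cdot C=-K_S\cdot C+S\cdot C\leq1.$$
So $K_{X/Y}\cdot R\leq0$. As $A\cdot R=0$, Lemma 3.5 applies. ∎

## 5. Lines and conics over a 4-fold

From now until the end of Section 6, $m=4$. The horizontal lines form finitely many maximal families. These are unsplit, so each is of type (a) or (b). In the second case we call $M$ a *surface of type (b)*.

A curve in $X$ is *negative* if it has negative intersection with $A$. A family of negative lines is of type (b), and we call its surface *negative* too. These surfaces are the obstruction to the nefness of $A$.

Lemma 4.1 and (2.5) give the following.

**(5.1)** Let $T\subset Y$ be irreducible and closed, with $\dim\mathcal N_1(T,Y)\leq1$. The general member of a maximal family of horizontal lines misses $f^{-1}(T)$, unless the family is of type (b) and its surface shares a curve with $T$.

**Remark 5.2.** Let $\mathcal V$ be an irreducible 4-dimensional family covering $Y$, and let $y$ be a point such that all members through $y$ have irreducible support. Let $\gamma$ be a curve through $y$ which is not proportional to $\mathcal V$. Then $\gamma$ lies in a component of $\operatorname{Locus}\mathcal V_\gamma$ of dimension at least 3.

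Indeed, a general $y'\in\gamma$ lies on an irreducible surface in $\operatorname{Locus}\mathcal V_{y'}$. By (2.4) this surface does not contain $\gamma$, whereas every component of $\operatorname{Locus}\mathcal V_\gamma$ through $y'$ does.

Complete intersection curves span $\mathcal N_1(Y)$. So $\gamma$ can be chosen disjoint from any given closed subset of codimension 2 not containing $y$.

**Lemma 5.3.** *Let $\mathcal W$ be a maximal family of horizontal conics such that $\mathcal V=f_*\mathcal W$ covers $Y$. Then $\dim\mathcal V=3$.*

*Proof.* No horizontal line meets a general fiber $f^{-1}(y)$, so the members meeting that fiber are integral. By (2.4), (H2) and (2.5), $\dim\mathcal V_y\leq1$. Thus $\dim\mathcal V$ is 3 or 4. Suppose it is 4.

Call a member of $\mathcal V$ *mixed* if it has two non-proportional components. If the mixed members lay in a closed subset of codimension 2, we could choose $\gamma$ as in Remark 5.2 missing them. Then $\operatorname{Locus}\mathcal V_\gamma$ would contradict (H2). So the mixed members cover a prime divisor $S$. Fix a general $y\in S$ and a mixed member $C_0$ through $y$. Fix a divisor $D$ with $D\cdot\mathcal V=0$ which has non-zero degree on the components of $C_0$.

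The variety $I=\{(C,y_1,y_2):C\in\mathcal V,\ y_1,y_2\in C\}$ is irreducible of dimension 6. Pull $D$ back to $I$ by $y_2$. Since $y$ is general in a divisor, the fiber of $I$ over $y_1=y$ has pure dimension 2. With suitable multiplicities $m_J>0$ on its components $J$, it is a specialization of a general fiber, on which $D\equiv0$. Hence
$$\sum_J m_J\,D^2\cdot J=0.$$
Each $J$ lies over an irreducible curve $\Lambda\subset\mathcal V_y$. We show that each $\Lambda$ contributes a non-positive number, which is zero only if $D$ is trivial on all components of all members of $\Lambda$. Since $C_0$ belongs to some $\Lambda$, this is a contradiction.

If the general member of $\Lambda$ has irreducible support, there is a single $J$ over $\Lambda$. As $D$ has degree zero on its general fiber, the assertion follows from the Hodge index theorem.

Otherwise the general member is $C_1+C_2$, where the $C_i$ are push-forwards of lines and $y\in C_1$. Then $C_1$ is a general member of a family $\mathcal V_1$ coming from lines of type (a), with locus $S$. It is fixed along $\Lambda$ and contributes zero. The curves $C_2$ sweep out a surface $Q$ with $\mathcal N_1(Q,Y)\subseteq\langle C_1,C_2\rangle$. If $C_1$ and $C_2$ are proportional, then $D$ is trivial on both and on $Q$. Assume they are not.

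By (5.1), $C_1$ misses the surfaces of type (b). It also misses the set of points lying on infinitely many images of lines of type (a), since that set has dimension at most 1. So $C_1\cap C_2$ moves, $C_1\subset Q$, and $C_2$ comes from a family of type (a). The divisor of that family contains $y$, so it is $S$. Hence $Q\subset S$.

The locus of $(\mathcal V_1)_Q$ contains $Q$, and it has dimension 2 by (2.4) and (H2). Thus $Q$ is covered by members of $\mathcal V_1$. A resolution of $Q$ therefore carries two nef curves mapping to multiples of $C_1$ and $C_2$. They are not proportional, so they have positive intersection. A positive combination of them has positive square and is orthogonal to $D$. By the Hodge index theorem $D^2\cdot Q\leq0$, with equality only if $D\equiv0$ on $Q$. ∎

**Lemma 5.4.** *Let $\mathcal W$ be a maximal family of negative conics. If $M=f(\operatorname{Locus}\mathcal W)$ meets $Y^0$, then $\dim M\leq2$.*

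*Proof.* Suppose $\dim M\geq3$, and set $\mathcal V=f_*\mathcal W$. A non-integral member of $\mathcal W$ contains a negative line. By (5.1), the images of all non-integral members lie in a closed subset of dimension at most 2.

So for general $y\in M$ the members meeting $f^{-1}(y)$ are integral. As before $\dim\mathcal V_y\leq1$, so $\dim\mathcal V\leq\dim M$. By Lemma 3.1(i), $\dim\mathcal V\geq\dim\mathcal W-r\geq3$. With Lemma 5.3 we get $\dim\mathcal V=3$. Hence the members over a general $C\in\mathcal V$ form an $r$-dimensional family and cover the irreducible variety $X_C$. By Lemma 3.1(ii), $C$ meets $\Gamma$.

If $M=Y$, then $\mathcal W$ covers $X$, contradicting (2.6). So $M$ is a divisor, $\dim\mathcal V_y=1$, and all members meet one component $\Gamma_1$ of $\Gamma$. By (2.5), $\Gamma_1$ is a curve contained in $\operatorname{Locus}\mathcal V_y$. Thus $\Gamma_1$ is proportional to $\mathcal V$, and $\operatorname{Locus}\mathcal V_z=M$ for $z\in\Gamma_1$.

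Take $z\in\Gamma_1$ general. A member through $z$ with reducible support is $f_*\ell_1+f_*\ell_2$, with $\ell_i$ lines and $z\in f(\ell_1)$. If $\ell_1$ is of type (a), then $f(\ell_1)=\Gamma_1$. If it is of type (b), its surface contains $\Gamma_1$. In both cases $f_*\ell_1$ is proportional to $\mathcal V$, and so is $f_*\ell_2$. Hence $\dim\mathcal N_1(M,Y)=1$, against (H2). ∎

**Lemma 5.5.** *Let $L$ be a negative surface meeting $Y^0$. Let $\ell'$ be a horizontal line meeting $X_L$, with $A\cdot\ell'\leq0$. Then either $f(\ell')\subset L$, or $\ell'$ belongs to a family of type (b) whose surface shares a curve with $L$. In both cases $f_*\ell'\in\mathcal N_1(L,Y)$.*

*Proof.* Suppose that neither alternative holds. Every family of type (b) with surface $L$ has locus $X_L$. Take $x\in\ell'\cap X_L$. The images of the negative lines through $x$ cover $L$. Let $\ell$ be such a line whose image lies on $L$ and on no other surface of type (b).

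Consider the stable maps with reducible domain close to $\ell\cup\ell'$. The deformation of $\ell$ stays in $X_L$. The deformation of $\ell'$ must meet $X_L$, so by (5.1) it depends on at most $r+1$ parameters. It meets $X_L$ in finitely many points, and the deformations of $\ell$ through each of them depend on at most one parameter. These stable maps thus form a set of dimension at most $r+2$.

The lower bound in (2.6) is $r+3$. So $\ell+\ell'$ is a limit of integral conics, and lies in a maximal family of negative conics. There are finitely many such families, so one of them occurs for infinitely many curves $f(\ell)$. The image of its locus is irreducible and contains $L\cup f(\ell')$. It therefore has dimension at least 3, contradicting Lemma 5.4. ∎

**Lemma 5.6.** *Let $L$ be a negative surface and $y\notin L$. A family $\mathcal V$ of trivial curves, all passing through $y$ and meeting $L$, is finite.*

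*Proof.* Otherwise $L\cap\operatorname{Locus}\mathcal V$ contains a curve $\gamma$, by (2.5). The minimal sections over the members of $\mathcal V$ form finitely many unsplit families, covering $f^{-1}(\operatorname{Locus}\mathcal V)$. By Remark 3.2, $A$ is nef on $f^{-1}(\gamma)$. But the negative lines through a point sweep out a surface mapping onto $L$, and all curves on that surface are negative. One of them lies over $\gamma$, a contradiction. ∎

**Lemma 5.7.** *Let $\mathcal W$ be a maximal family of horizontal conics with $\dim f_*\mathcal W=3$. Assume that the general member of $f_*\mathcal W$ meets $Y^0$ and has only integral members of $\mathcal W$ over it. If $\ell_1+\ell_2\in\mathcal W$ and the classes of $f_*\ell_1$ and $f_*\ell_2$ are linearly independent, then $A\cdot\ell_i\leq0$ for $i=1,2$.*

*Proof.* By (2.6), the members $\ell_1'+\ell_2'$ with $\ell_i'\equiv\ell_i$ form a set of dimension at least $r+2$. Those for which $f(\ell_1')$ is a given curve $C_1$ form a set of dimension at most $r+1$. Indeed, $\ell_2'$ then depends on at most $r+1$ parameters by (5.1), and it determines $\ell_1'$ up to finitely many choices by Lemma 3.1(i). The same holds with the indices exchanged. Since $\dim\Gamma\leq1$, we may assume that neither $C_i=f(\ell_i)$ lies in $\Gamma$.

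Let $\mathcal W^\nu\to\mathcal B\to f_*\mathcal W$ be the Stein factorization, where $\mathcal W^\nu$ is the normalization. A general fiber of $\mathcal W^\nu\to\mathcal B$ has dimension $r$, so its members cover the corresponding $X_C$. Consider a fiber containing $\ell_1+\ell_2$. By (2.7) its members cover $X_{C_1}\cup X_{C_2}$. Each member is the sum of a line over $C_1$ and a line over $C_2$. The fiber is connected, so the classes of these lines are constant. Thus $X_{C_i}$ is covered by lines over $C_i$ of class $[\ell_i]$, and Lemma 3.1 applies. ∎

## 6. Fano manifolds with a quasi elementary contraction onto a 4-fold

Fix an ample divisor $H$ on $Y$. A rational curve $C\subset Y$ is *primitive* if it has two points that cannot be joined by a chain of rational curves, each of $H$-degree less than $H\cdot C$. A member of a family is primitive if it is such a curve, with multiplicity one.

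**Lemma 6.1.** *If an irreducible family $\mathcal V$ on $Y$ has a primitive member, then all members through a very general point of $M=\operatorname{Locus}\mathcal V$ are primitive.*

*Proof.* Let $\mathcal V^k$ be the set of members on which any two points are joined by a chain of at most $k$ connected rational cycles of $H$-degree less than $H\cdot\mathcal V$. These sets are closed, and their union is the set of non-primitive members. If the statement fails, some $\mathcal V^k$ covers $M$.

Lift the general members of $\mathcal V$ to the normalization of $M$ and take the closure. We get an irreducible family $\mathcal U$ of connected cycles mapping onto $\mathcal V$. The preimage $\mathcal U^k$ of $\mathcal V^k$ is covering. By the quotient theorem of Campana and Kollár–Miyaoka–Mori [Kol96, IV.4.16], there is a proper morphism $q$, defined on a dense open subset, whose fibers are the equivalence classes for chains of members of $\mathcal U^k$.

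Some member of $\mathcal U$ lies in a fiber of $q$. Nearby members lie over an affine open set, so $q$ contracts them too. Hence the general member of $\mathcal V$ is not primitive. Then $\mathcal V=\mathcal V^j$ for some $j$, a contradiction. ∎

**Proposition 6.2.** *Let $C$ be a primitive curve meeting $Y^0$, and set $d=d(C)$.*

*(i) We have $d\leq3$, and the minimal sections cover $X_C$. Every maximal family $\mathcal W$ containing a minimal section has $\dim f_*\mathcal W=d+1$.*

*(ii) If $C$ is not trivial, then it is the image of a negative line. In that case $C$ is numerically equivalent to a trivial curve $C^+$ which meets no negative surface.*

*Proof.* (i) Set $\mathcal V=f_*\mathcal W$. The members of $\mathcal W$ over $C$ are minimal sections, so they form a family of dimension at most $r$. By (2.6), $\dim\mathcal V\geq d+1$.

For a very general point $y$ of the locus, $\mathcal V_y$ is unsplit by Lemma 6.1. By (2.4), (H2) and (2.5), $\dim\mathcal V_y\leq1$. Thus
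$$d+1\leq\dim\mathcal V\leq\dim\operatorname{Locus}\mathcal V\leq4.$$
The first inequality is an equality: for $d=3$ this is clear, for $d=2$ it follows from Lemma 5.3, and for $d=1$ from Lemma 4.1. So the members over $C$ form an $r$-dimensional family and cover $X_C$.

(ii) Let $\mathcal V^+$ be a maximal family on $Y$ containing $C$, with locus $M$. Its very general member $C'$ is primitive and meets $Y^0$. Set $d'=d(C')$, and let $\mathcal W^+$ be a maximal family containing a minimal section $\sigma'$ over $C'$. There are countably many maximal families on $X$, so $f_*\mathcal W^+\supseteq\mathcal V^+$. Equality holds by maximality. By (i), $\dim\mathcal V^+=d'+1$.

Let $y\in M$ be very general. There are two cases.

- If $\dim\mathcal V^+_y=1$, the general member misses any given point, by (2.5).
- If $\dim\mathcal V^+_y=0$, then $\dim M=d'+2$. So $\mathcal W^+$ is of type (a) or covers $X$. By Lemma 4.1 or (2.6), the general member of $\mathcal V^+$ misses any given point and every negative surface.

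We now estimate $-K_Y\cdot C'$. By [BCHM10] there is a crepant birational morphism $\widehat Y\to Y$, an isomorphism over $Y_{reg}$, with $\widehat Y$ terminal and Gorenstein. A general hyperplane section of $\widehat Y$ is a terminal Gorenstein 3-fold, so it has hypersurface singularities [KM98, Corollary 5.38]. Hence $\widehat Y$ is a local complete intersection outside a finite set. The transform of $C'$ misses that set and meets the smooth locus. So the deformation estimate [Kol96, II.1.3] applies, and gives
$$d'+1=\dim\mathcal V^+\geq-K_Y\cdot C'+1.$$
By Lemma 3.4, $C'$ is trivial. In particular $d'=-K_Y\cdot C$ and $A\cdot\sigma'=0$.

Let $\sigma$ be a minimal section over $C$, moving in a family of minimal sections that covers $X_C$. Since $A+K_X$ is a pull-back from $Y$, we have $A\cdot\sigma=d-d'$. By Lemma 3.1, $d\leq d'$. If $d=d'$, then $C$ is trivial by Lemma 3.4. Otherwise $\sigma$ is negative and $d\leq2$. The case $d=2$ contradicts Lemma 5.4 and the inequalities in the proof of (i). So $\sigma$ is a negative line. This proves the first assertion, for every primitive curve meeting $Y^0$.

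In this last case $d'\geq2$, so $\dim M\geq3$ and $y$ lies on no negative surface. All members of $\mathcal V_y^+$ are primitive, hence trivial by the first assertion. If $\dim\mathcal V^+_y=1$, Lemma 5.6 shows that some member misses all negative surfaces. If $\dim\mathcal V^+_y=0$, we can take $C^+=C'$. ∎

*Proof of Theorem 1.2 for $\dim Y=4$.* Call a negative surface *special* if it contains a non-trivial primitive curve meeting $Y^0$. Let $Y^*$ be the complement in $Y^0$ of the finitely many special surfaces. By Proposition 6.2, every primitive curve meeting $Y^*$ is trivial.

A special surface $L$ has two properties that we will use.

- There is a curve $C^+\subset Y^*$ whose class spans $\mathcal N_1(L,Y)$. This is Proposition 6.2(ii).
- $L$ contains a curve $\Gamma_1\subset\Gamma$. To see this, take a family of negative lines with surface $L$, and consider its image curves through a point of $L\cap Y^0$. Each has an $r$-dimensional family of lines over it, so it meets $\Gamma$ by Lemma 3.1. By (2.5), $L\cap\Gamma$ is infinite.

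**Claim 6.3.** $Y^*=Y$.

Suppose not. Since $Y$ is rationally chain connected, some rational curve meets both $Y^*$ and its complement. Let $C$ be one of minimal $H$-degree. It is primitive, hence trivial, so it meets a special surface $L$ at a point of $Y^0$.

Set $d=d(C)$. Let $\mathcal W$ be any maximal family containing a minimal section $\sigma$ over $C$, and set $\mathcal V=f_*\mathcal W$. If a member of $\mathcal V$ meets both $Y^*$ and its complement, then so does one of its components. By minimality, that member is integral and primitive. Therefore:

**(6.4)** *Every member of $\mathcal V$ meeting $Y^*$ lies in $Y^0$. If it also meets $L$, it is a primitive trivial curve.*

By Lemma 5.6, only finitely many members of $\mathcal V_L$ pass through any point of $Y^*$. Since $Y$ is smooth along $C$, some component $\mathcal V'$ of $\mathcal V_L$ through $C$ has dimension at least $\dim\mathcal V-1=d$. Hence
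$$\dim\operatorname{Locus}\mathcal V'\geq d+1.$$

*Case $d=1$.* The line $\sigma$ meets $X_L$ and $A\cdot\sigma=0$. By Lemma 5.5 we may choose $\mathcal W$ of type (b), with a surface sharing a curve with $L$. That surface is swept out by the members of $\mathcal V$ through a point of $C\cap Y^*$. Infinitely many of them meet $L$, a contradiction.

*Case $d=2$.* By (2.4) and (H2), some member $C_0\in\mathcal V'$ has a component whose class lies outside $\mathcal N_1(L,Y)+\mathbb R[C]$. The members of $\mathcal W$ over a general member of $\mathcal V'$ meet $X_L$. Taking a limit, we find a member over $C_0$ that meets $X_L$. It must be a sum $\ell_1+\ell_2$ of two lines, with both $f_*\ell_i$ outside $\mathcal N_1(L,Y)+\mathbb R[C]$. In particular these two classes are independent. Lemma 5.7 gives $A\cdot\ell_i\leq0$. The line that meets $X_L$ then contradicts Lemma 5.5.

*Case $d=3$.* Now $\mathcal V'$ covers $Y$. So through every point of $Y^*$ there is a primitive member of $\mathcal V$ meeting $L$. Note also that a prime divisor contained in $Y^0$ misses $\Gamma_1$. It therefore has degree zero on $\mathcal N_1(L,Y)$, and is disjoint from $L$.

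We first show that $C^+$ is proportional to $C$. Take $C'\in\mathcal V'$ through a point of $C^+$, and a component $\mathcal V''$ of $\mathcal V_{C^+}$ through $C'$ of dimension at least 2. Its locus $\Sigma$ is irreducible, lies in $Y^0$ by (6.4), and meets $L$. So $\Sigma$ is a surface. For very general $y\in\Sigma$, the family $\mathcal V''_y$ has positive dimension and is unsplit by Lemma 6.1. By (2.5) its locus contains $C^+$, and (2.4) gives the proportionality.

Next, *no prime divisor $D$ with $D\cdot C=0$ meets $Y^*$.* Such a divisor contains every integral member of $\mathcal V$ that it meets, so it would meet $L$. Having degree zero on $\mathcal N_1(L,Y)=\mathbb R[C]$, it would contain $L$. It would then contain the general member of $\mathcal V'$, which is absurd.

The closed set $T=\operatorname{Locus}\mathcal V_{C^+}$ lies in $Y^0$. A divisorial component of $T$ would meet $Y^*$ and have degree zero on $C$. Hence $\dim T\leq2$. By Lemma 6.1 we can choose $\gamma$ as in Remark 5.2, passing through a very general point and disjoint from $T$. Then $\operatorname{Locus}\mathcal V_\gamma$ misses $C^+$ and has a divisorial component $D\supset\gamma$. This divisor meets $Y^*$ and has $D\cdot C=0$, a contradiction. Claim 6.3 is proved.

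Thus $Y$ and $f$ are smooth, and all primitive curves are trivial. The primitive curves span $\mathcal N_1(Y)$. Indeed rational curves do, and by (2.4) the class of a non-primitive one is a combination of rational curves of smaller $H$-degree. The class $A+K_{X/Y}$ is a pull-back from $Y$, and it vanishes on the minimal sections over trivial curves. Hence $A\equiv-K_{X/Y}$.

Finally, let $R$ be an extremal ray not contracted by $f$. It contains the class of a maximal unsplit family $\mathcal W$. By Lemma 4.1, $\dim\mathcal W-\dim f_*\mathcal W=r$. Lemma 3.1 gives $A\cdot R=0$, and Lemma 3.5 completes the proof. ∎

## 7. Applications and examples

*Proof of Theorem 1.1.* The Mori cone of a product of Fano manifolds is the sum of the cones of the factors. So every contraction of such a product is a product of contractions. If it is quasi elementary, each factor is an isomorphism or a quasi elementary contraction of fiber type.

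It suffices to write $f=\mathrm{id}_T\times f'$ with $\dim T\geq2$. Then $\dim Y'\leq m-2$, and $Y'$ is a point, $\mathbb P^1$, or a smooth Del Pezzo surface. In the last case, if $\rho_{Y'}\geq3$, Theorem 2.1(iv) lets us absorb $Y'$ into $T$.

We treat $m=3$ first and then $m=4$, using induction on $n$ in the second case. If (H1) and (H2) hold, we apply Theorem 1.2.

Suppose that (H1) fails, and let $g\colon Y\to Z$ be an elementary contraction of fiber type. Then $g\circ f$ is quasi elementary and $\rho_Z=\rho_Y-1$. So either $\dim Z=2$ and $\rho_Z\geq3$, or $\dim Z=3$ and $\rho_Z\geq5$. By Theorem 2.1(iv), or by the case $m=3$, we have $X\cong T\times X'$ with $\dim T\geq2$, and the projection to $T$ factors through $g\circ f$. Hence $f=\mathrm{id}_T\times f'$.

Suppose that (H2) fails for a prime divisor $S$. By Theorem 2.1(iii) we have $m=4$. Then
$$\operatorname{codim}\mathcal N_1(f^*S,X)\geq\rho_Y-2\geq4.$$
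By Theorem 2.2, $X\cong S_1\times X_1$, where $S_1$ is a Del Pezzo surface with $\rho_{S_1}\geq5$. Such a surface has no quasi elementary contraction onto a curve. So on $S_1$ the map $f$ is the identity or is constant. In the first case take $T=S_1$. In the second case $f$ factors through a contraction $X_1\to Y$, which is an isomorphism or is covered by the induction hypothesis. ∎

*Proof of Corollary 1.3.* We may assume $\rho_Y\geq10$. Then $Y$ is a smooth Fano 4-fold by Theorem 1.1. By [Cas25, Theorem 1.1], a smooth Fano 4-fold with $\rho\geq10$ is a product of two Del Pezzo surfaces. In particular $\rho_Y\leq18$; for this bound alone, the case $\rho\geq13$ proved in [Cas24] suffices.

Fano 3-folds have $\rho\leq10$ and Del Pezzo surfaces have $\rho\leq9$. So if $Y'$ is not a point in Theorem 1.1, then $\rho_Y\leq11$. ∎

*Proof of Corollary 1.4.* The target has Picard number $\rho_X-1$, so its dimension is at least 2. Apply Theorem 2.1(iv) or Theorem 1.1. Sharpness follows from the next example with $r=1$. ∎

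**Example 7.1 (The thresholds are optimal).** For every $r\geq1$, [Cas08, §7] gives a Fano $\mathbb P^r$-bundle over the 3-fold $\mathbb P_{\mathbb P^1\times\mathbb P^1}(\mathcal O\oplus\mathcal O(1,1))$ which is not a product. Here $\rho_Y=3$.

For $\dim Y=4$, work in the lattice $\mathbb Z^2\oplus\mathbb Z^2\oplus\mathbb Z^r$ with the following vectors:

- $x_1,\dots,x_6$, the ray generators of the toric Del Pezzo surface $S$ of degree 6, in the first summand;
- $v_1,v_2$, a basis of the second summand;
- $u_0,\dots,u_r$, the ray generators of $\mathbb P^r$, in the third summand;
- $v_0=x_1+u_1-v_1-v_2$.

Take as maximal cones those spanned by two adjacent $x_i$, two of the $v_j$, and $r$ of the $u_k$. The resulting smooth toric variety $X$ is an $(S\times\mathbb P^r)$-bundle over $\mathbb P^2$. Its primitive relations are those of $S$, that of $\mathbb P^r$, and
$$v_0+v_1+v_2=x_1+u_1.$$
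All have positive degree, so $X$ is Fano [Bat99]. Forgetting $\mathbb Z^r$ makes $X$ a $\mathbb P^r$-bundle over a 4-fold $Y$ with $\rho_Y=5$.

A product decomposition of $X$ would be toric. It would split the rays into two sets, with each primitive relation involving only one set. But the relations above connect all the rays, so $X$ is not a product.

**Example 7.2 (The factors $Y'$ all occur).** Let $Y'$ be $\mathbb P^1$, $\mathbb P^2$, $\mathbb P^1\times\mathbb P^1$ or $\mathbb F_1$. Let $\mathcal L$ be $\mathcal O(1)$ in the first two cases, $\mathcal O(1,1)$ in the third, and the pull-back of $\mathcal O_{\mathbb P^2}(1)$ in the fourth. Then $X'=\mathbb P_{Y'}(\mathcal O^{\oplus r}\oplus\mathcal L)$ is Fano, and $X'\to Y'$ is not a projection. Multiplying by a Fano manifold $T$ of suitable dimension and Picard number realizes the corresponding case of Theorem 1.1.

Taking $Y'=\mathbb F_1$ and $T$ a Del Pezzo surface of degree 1 gives $\rho_Y=11$. So the value 12 in Corollary 1.3 cannot be lowered. The bound $\rho_Y\leq18$ is attained by the projection $T\times T\times F\to T\times T$.
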